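\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\area}{{\rm area}}
\newcommand{\sys}{{\rm sys}}
\newcommand{\scg}{{\rm scg}}
\newcommand{\cf}{{\it cf.}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Shortest closed geodesic on surfaces with $k$ ends]{The optimal bound on the length of the shortest closed geodesic on Finsler spheres with $k$ ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Jabbour and S.~Sabourau showed that a complete Riemannian sphere with $k \geq 3$ punctures and area~$A$ has a closed geodesic of length at most $4\sqrt{2A/k}$.
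We prove the bound $2\sqrt{\pi A/k}$ for all complete reversible Finsler metrics, in any genus, and show that it is optimal on the sphere for every $k \geq 3$.
We also obtain, in every genus, the optimal systolic inequality for Finsler surfaces with a hyperelliptic isometry.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{JS}, A.~Jabbour and S.~Sabourau proved that a sphere~$\Sigma$ with $k \geq 3$ punctures, endowed with a complete Riemannian metric of finite area, satisfies
\begin{equation} \label{eq:JS}
\scg(\Sigma)^2 \leq \frac{32}{k} \, \area(\Sigma),
\end{equation}
where $\scg(\Sigma)$ is the length of a shortest nontrivial closed geodesic.
Bounds which do not decay with~$k$ had been obtained earlier in \cite{cro88} and~\cite{BR}.
The order of decay in~\eqref{eq:JS} is the right one, but the constant is not.

Optimal constants are known only for few ends.
In the Riemannian case, the supremum of $\scg^2/\area$ is $2\sqrt{3}$ for $k=3$ and $4/\sqrt{3}$ for $k=4$, \cf~\cite[Theorem~1.1]{JS}.
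For reversible Finsler metrics and the Holmes--Thompson area, \cite[Theorem~1.2]{JS} gives the upper bounds $\frac{3\pi}{2}$ for $k=3$ and $\pi$ for $k \geq 4$.
The second one is sharp for $k=4$, and the optimality of the first one is left open.
These results follow the method of~\cite{sab10}: the metric is pulled back to a torus by a ramified cover, and C.~Loewner's inequality is applied upstairs.
It is explained in~\cite[Section~5]{JS} why tori cannot give sharp Riemannian bounds beyond four ends. \\

Our purpose is to determine the optimal constant for reversible Finsler spheres with any number $k \geq 3$ of ends.
We bound the marked systole~$\sys_*$, which is the least length of a loop that can be deformed neither to a point nor into an end.
It is the length of a closed geodesic, \cf~Section~\ref{sec:def}, so that $\scg \leq \sys_*$.

\begin{theorem} \label{theo:main}
Let $\Sigma$ be a closed connected surface with $k \geq 3$ points removed.
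Every complete reversible Finsler metric of finite area on~$\Sigma$ satisfies
\begin{equation} \label{eq:main}
\sys_*(\Sigma)^2 \leq \frac{4\pi}{k} \, \area(\Sigma).
\end{equation}
In particular, $\Sigma$ has a noncontractible closed geodesic of length at most $2 \sqrt{\pi \, \area(\Sigma)/k}$.
\end{theorem}

This improves the Finsler bounds of~\cite{JS} for every $k \neq 4$.
For Riemannian spheres, it replaces $32$ with~$4\pi$ in~\eqref{eq:JS}, and it is better than all the bounds of~\cite{JS} as soon as $k \geq 6$.
No further improvement is possible, in the following two senses.

\begin{theorem} \label{theo:sharp}
Let $\varepsilon>0$.
\begin{enumerate}
\item For every $k \geq 3$, the $k$-punctured sphere~$\Sigma$ carries a complete reversible Finsler metric of finite area with
$$
\scg(\Sigma)^2 \geq \frac{4\pi-\varepsilon}{k} \, \area(\Sigma).
$$
\item There is a surface~$\Sigma$ with $k \geq 3$ punctures, where $k$ and the genus depend on~$\varepsilon$, and a complete Riemannian metric of finite area on~$\Sigma$ with
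$$
\sys_*(\Sigma)^2 \geq \frac{4\pi-\varepsilon}{k} \, \area(\Sigma).
$$
\end{enumerate}
\end{theorem}

Thus, the supremum of $\scg^2/\area$ over the complete reversible Finsler spheres with $k \geq 3$ ends is exactly~$4\pi/k$.
We do not determine the Riemannian supremum on the sphere for a given $k \geq 5$.
Nor do we treat spheres with at most two ends, or nonreversible metrics. \\

The proof of Theorem~\ref{theo:main} keeps the scheme of~\cite{sab10}, but changes the cover and the inequality applied to it. It combines
\begin{enumerate}
\item a cover by the plane, ramified of order two over every puncture;
\item the displacement functions of the half-turns of this cover, which cut out disjoint disks around the ramification points;
\item P.~Pu's inequality, in the Finsler form due to S.~Ivanov, applied to each of these disks.
\end{enumerate}
The thrice-punctured sphere has no such cover.
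There we use the degree three cover of~\cite{sab10} itself, and sharpen the Finsler Loewner inequality of that paper in the presence of a symmetry of order three.

Packing disks around ramification points is an idea of M.~Katz and S.~Sabourau~\cite{KS}, who used metric balls and the coarea formula.
Identifying opposite boundary points of a disk in order to apply P.~Pu's inequality goes back to M.~Gromov~\cite{gro83}, see also~\cite{CCLW}.
What makes our estimate sharp is the use of sublevel sets of displacement functions instead of balls. \\

The same argument applies to closed surfaces.
It is shown in~\cite[Section~3]{KS} that a Riemannian metric in a hyperelliptic conformal class of genus~$g$ satisfies $\sys^2 \leq \frac{4}{g+1} \area$, where $\sys$ is the least length of a noncontractible loop.

\begin{theorem} \label{theo:hyp}
Let $M$ be a closed orientable surface of genus $g \geq 2$.
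Every reversible Finsler metric on~$M$ invariant under a hyperelliptic involution satisfies
$$
\sys(M)^2 \leq \frac{\pi}{g+1} \, \area(M),
$$
and this constant is optimal for every~$g$.
The inequality also holds for every Riemannian metric in a hyperelliptic conformal class.
\end{theorem}

\begin{remark}
In the arXiv version of~\cite[Theorem~1.2]{JS}, the Finsler constant~$\pi$ is said to be optimal for $k=5$ and $k=6$ as well.
By Theorem~\ref{theo:main}, this is not the case.
The example given there is made of two unit squares with the $\ell^1$-norm.
It has $\scg=2$ and Holmes--Thompson area~$8/\pi$, so its ratio is~$\pi/2$.
\end{remark}

Here is the plan of the paper.
Section~\ref{sec:def} contains the definitions and Section~\ref{sec:cover} the ramified cover.
The area estimates occupy Sections \ref{sec:pu} to~\ref{sec:loewner}, and Theorem~\ref{theo:main} is deduced in Section~\ref{sec:proof}.
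The singular extremal spheres are described in Section~\ref{sec:flat} and smoothed in Section~\ref{sec:smooth}.
Section~\ref{sec:riem} completes the proof of Theorem~\ref{theo:sharp}, and Section~\ref{sec:hyp} deals with hyperelliptic surfaces.

\section{Finsler metrics and the marked systole} \label{sec:def}

All our Finsler metrics are reversible.
That is, $F$ is a norm on each tangent plane, it is smooth away from the zero section, and the fiberwise Hessian of~$F^2$ is positive definite there.
If $F_1$, $F_2$ are Finsler metrics and $\varphi_1$, $\varphi_2$ are smooth nonnegative functions with no common zero, then $(\varphi_1 F_1^2 + \varphi_2 F_2^2)^{1/2}$ is a Finsler metric.

The area is the Holmes--Thompson area.
In local coordinates, its density is $\frac{1}{\pi}$ times the Lebesgue measure of the dual unit disk.
It is nondecreasing in~$F$ and agrees with the usual area for Riemannian metrics.

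The following inequality is due to P.~Pu~\cite{pu} in the Riemannian case and to S.~Ivanov~\cite{iva} in general, see also~\cite[Theorem~13.1]{sab10}.

\begin{theorem} \label{theo:pu}
Every reversible Finsler metric on~$\R P^2$ satisfies
$$
\area(\R P^2) \geq \frac{2}{\pi} \, \sys(\R P^2)^2.
$$
\end{theorem}

Let $S$ be a closed connected surface and $\Sigma = S \setminus \{x_1,\dots,x_k\}$, with $k \geq 3$.
Fix disjoint small open disks $B_i \subset S$ around the points~$x_i$, and let $K$ be the complement of their union.

\begin{definition}[\cf~\cite{JS}]
A loop of~$\Sigma$ is \emph{admissible} if it is not freely homotopic in~$\Sigma$ to a loop of some $B_i \setminus \{x_i\}$.
In particular, it is noncontractible.
The \emph{marked systole} $\sys_*(\Sigma)$ is the infimum of the lengths of the admissible loops.
\end{definition}

Every admissible loop meets the compact set~$K$.
If the metric is complete, a minimizing sequence therefore subconverges by Ascoli's theorem.
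The limit is homotopic to the late terms of the subsequence.
Hence, it is a shortest admissible loop, and so a closed geodesic of length~$\sys_*(\Sigma)$.

\section{A ramified cover by the plane} \label{sec:cover}

Let $n=3$ if $S$ is a sphere and $k=3$, and let $n=2$ in all other cases.
The orbifold obtained from~$S$ by making each~$x_i$ a cone point of order~$n$ has Euler characteristic $\chi(S) - k(1-\frac{1}{n}) \leq 0$.
It is therefore the quotient of the Euclidean or hyperbolic plane~$(P,h)$ by a discrete cocompact group of isometries~$\Gamma$, \cf~\cite[\S 2]{sco}.
The projection
$$
\Pi : P \longrightarrow P/\Gamma = S
$$
is ramified of order~$n$ over the points~$x_i$, and is a Galois cover over~$\Sigma$.
The nontrivial elements of finite order of~$\Gamma$ are the rotations of order~$n$ about the ramification points.
We take the disks~$B_i$ so small that each component of~$\Pi^{-1}(B_i)$ contains exactly one ramification point.

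When $n=2$, these rotations are half-turns and form $k$ conjugacy classes.
When $n=3$, the translations of~$\Gamma$ form a lattice~$\Lambda$ of index three, and $P/\Lambda \to S$ is the ramified cover from the torus used in~\cite{sab10}.

\begin{lemma} \label{lem:cover}
Let $F$ be a complete Finsler metric of finite area on~$\Sigma$ and $\varepsilon>0$.
There is a $\Gamma$-invariant Finsler metric on~$P$, with distance~$d$, such that
\begin{enumerate}
\item $\area(P/\Gamma) \leq \area(\Sigma) + \varepsilon$;
\item $d(z,\tau z) \geq \sys_*(\Sigma)$ for every $z \in P$ and every $\tau \in \Gamma$ of infinite order.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $L=\sys_*(\Sigma)$.
By completeness, the closed $L$-neighborhood~$K'$ of~$K$ in~$\Sigma$ is compact.
Choose a smooth function $\varphi:S \to [0,1]$ equal to~$1$ on~$K'$ and to~$0$ near the points~$x_i$.
For $\eta>0$, the formula
$$
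F_\eta^2 = \Pi^*(\varphi F^2) + \eta^2 h
$$
defines a $\Gamma$-invariant Finsler metric on~$P$.
As $\eta$ tends to zero, the area of~$P/\Gamma$ tends to the integral of~$\varphi$ against the area of~$F$.
This gives~(1) for $\eta$ small enough.

Suppose that a path of length less than~$L$ joins $z$ to~$\tau z$, and let $\gamma$ be its projection, which is a loop of~$S$.
If $\gamma$ lies in some~$B_i$, then $\tau$ preserves a component of~$\Pi^{-1}(B_i)$ and has finite order.
Otherwise, $\gamma$ meets~$K$.
Since $F_\eta \geq \Pi^*F$ over~$K'$, the loop~$\gamma$ cannot leave~$K'$, and its $F$-length is less than~$L$.
It is thus homotopic in~$\Sigma$ to a loop of some $B_i \setminus \{x_i\}$.
So $\tau$ is conjugate to an element preserving a component of~$\Pi^{-1}(B_i)$, and again has finite order.
\end{proof}

\section{Area of symmetric disks} \label{sec:pu}

\begin{lemma} \label{lem:disk}
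Let $D$ be a closed Finsler disk with smooth boundary, and $\sigma$ an orientation-preserving isometric involution of~$D$ with no fixed point on~$\partial D$.
Assume that for every $z \in \partial D$, the paths of~$D$ from $z$ to~$\sigma z$ have length at least~$\ell$.
Then
$$
\area(D) \geq \frac{2}{\pi} \, \ell^2.
$$
\end{lemma}

\begin{proof}
Identify each $z \in \partial D$ with~$\sigma z$.
The result is a projective plane, which we make smooth by means of a $\sigma$-invariant collar.
The image~$C$ of~$\partial D$ is a one-sided circle.
Let $F$ be the metric of~$D$, and take a Riemannian metric~$g$ on~$\R P^2$ with $g \geq F^2$ on~$D$.
Let $\psi:\R P^2 \to [0,1]$ be a smooth function equal to~$1$ near~$C$.
Then
$$
F' = \big( (1-\psi) F^2 + \psi \, g \big)^{1/2}
$$
is a Finsler metric on~$\R P^2$ with $F' \geq F$.
Its area is arbitrarily close to~$\area(D)$ if the support of~$\psi$ is thin enough.

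Consider a noncontractible loop of~$\R P^2$ transverse to~$C$.
It is cut by~$C$ into an odd number of arcs $\alpha_1,\dots,\alpha_m$ of~$D$.
If $z_j$ is the origin of~$\alpha_j$, then $\alpha_j$ ends at~$\sigma z_{j+1}$, with indices modulo~$m$.
Since $m$ is odd, the concatenation
$$
\alpha_1 \cdot \sigma\alpha_2 \cdot \alpha_3 \cdot \sigma\alpha_4 \cdots \alpha_m
$$
is a path of~$D$ from $z_1$ to~$\sigma z_1$.
Its $F$-length is at least~$\ell$, and at most the $F'$-length of the loop.
Every loop can be made transverse to~$C$ with an arbitrarily small change of length.
So the systole of~$F'$ is at least~$\ell$, and Theorem~\ref{theo:pu} applies.
\end{proof}

\section{Disks around the ramification points} \label{sec:disks}

The next result is the heart of the paper.

\begin{proposition} \label{prop:key}
Let $\Gamma$ be a discrete cocompact group of isometries of the Euclidean or hyperbolic plane~$P$.
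Assume that its nontrivial elements of finite order are half-turns and form $k$ conjugacy classes.
Endow~$P$ with a $\Gamma$-invariant Finsler metric such that
$$
d(z,\sigma\tau z) \geq L
$$
for all $z \in P$ and all distinct half-turns $\sigma,\tau \in \Gamma$.
Then
$$
\area(P/\Gamma) \geq \frac{k}{4\pi} \, L^2.
$$
\end{proposition}

\begin{proof}
For a half-turn $\sigma \in \Gamma$ with center~$o_\sigma$, set
$$
\delta_\sigma(z) = d(z,\sigma z) \qquad \text{and} \qquad U_\sigma = \{ \delta_\sigma < L/2 \}.
$$
The function~$\delta_\sigma$ is continuous and $\sigma$-invariant.
It is also proper, because the Finsler metric is bilipschitz to the constant curvature metric.
The sets~$U_\sigma$ are pairwise disjoint.
Indeed, a point $z \in U_\sigma \cap U_\tau$ would satisfy
$$
d(z,\sigma\tau z) = d(\sigma z,\tau z) \leq \delta_\sigma(z) + \delta_\tau(z) < L.
$$

Fix $\ell \in (0,L/2)$, and $\eta>0$ with $\ell+2\eta<L/2$.
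Choose a smooth $\sigma$-invariant function~$f$ with $|f-\delta_\sigma|<\eta$, and a regular value~$t$ of~$f$ in $(\ell+\eta,L/2-\eta)$.
The component of $\{f \leq t\}$ containing~$o_\sigma$ is a compact $\sigma$-invariant surface.
Its outer boundary circle bounds a $\sigma$-invariant disk~$D_\sigma$ containing~$o_\sigma$, and
\begin{equation} \label{eq:bd}
\ell < \delta_\sigma < L/2 \quad \text{on } \partial D_\sigma.
\end{equation}
We make this choice for one half-turn in each conjugacy class, and set $D_{\gamma\sigma\gamma^{-1}} = \gamma D_\sigma$ for $\gamma \in \Gamma$.
This is consistent, since the centralizer of~$\sigma$ fixes~$o_\sigma$ and so reduces to~$\{1,\sigma\}$.

We claim that the disks~$D_\sigma$ are pairwise disjoint.
Their boundaries are disjoint by~\eqref{eq:bd}, so two of them are either disjoint or strictly nested.
Disks associated with distinct conjugate half-turns have the same area, hence are disjoint.
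Suppose now that $D_\tau \subset D_\sigma$ for some $\tau \neq \sigma$.
Then $o_\tau$ lies both in~$D_\sigma$ and in $\tau D_\sigma = D_{\tau\sigma\tau}$.
But $\tau\sigma\tau$ is conjugate to~$\sigma$ and different from it, a contradiction.

It follows that $P/\Gamma$ contains $k$ disjoint regions of the form~$D_\sigma/\sigma$.
By~\eqref{eq:bd} and Lemma~\ref{lem:disk}, each of them has area at least~$\ell^2/\pi$.
It remains to let $\ell$ tend to~$L/2$.
\end{proof}

\section{A Finsler Loewner inequality with symmetry} \label{sec:loewner}

Every reversible Finsler two-torus satisfies $\area \geq \frac{2}{\pi} \sys^2$, \cf~\cite[Theorem~12.1]{sab10}.
The proof given there relies on two facts, which we use as well.
Let $\|\cdot\|$ be the stable norm on $H_1(\T^2;\R)$, and $J$ the flat Finsler torus $H_1(\T^2;\R)/H_1(\T^2;\Z)$.
First, $\area(\T^2) \geq \area(J)$, see~\cite{BI}.
Second, $\sys(\T^2)$ is the least stable norm of a nonzero integral class.

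\begin{proposition} \label{prop:loewner}
Let $\T^2$ be a Finsler torus with an isometry whose action on~$H_1(\T^2;\Z)$ has order three.
Then
$$
\area(\T^2) \geq \frac{9}{4\pi} \, \sys(\T^2)^2.
$$
\end{proposition}

\begin{proof}
Identify $H_1(\T^2;\R)$ with the Euclidean plane so that the isometry acts as a rotation of order three.
After scaling, $H_1(\T^2;\Z)$ is a hexagonal lattice spanned by unit vectors, of covolume~$\frac{\sqrt{3}}{2}$.
Let $e$ be a unit vector of this lattice and $s=\sys(\T^2)$.
Since $\|e\| \geq s$, the dual unit disk of the stable norm contains a covector~$\xi$ with $\xi(e) \geq s$.
The Euclidean norm of~$\xi$ is then at least~$s$.

The dual unit disk is convex, and is invariant under the rotation and under $\xi \mapsto -\xi$.
Hence, it contains a regular hexagon of circumradius~$s$, and
$$
\area(\T^2) \geq \area(J) \geq \frac{1}{\pi} \cdot \frac{\sqrt{3}}{2} \cdot \frac{3\sqrt{3}}{2} \, s^2 = \frac{9}{4\pi} \, s^2. \qedhere
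$$
\end{proof}

\section{Proof of the main inequality} \label{sec:proof}

We now prove Theorem~\ref{theo:main}.
Fix $\varepsilon>0$ and endow~$P$ with the metric given by Lemma~\ref{lem:cover}.

Suppose that $n=2$.
The product of two distinct half-turns of the Euclidean or hyperbolic plane is a nontrivial translation, so it has infinite order.
Thus, Proposition~\ref{prop:key} applies with $L=\sys_*(\Sigma)$, and
$$
\area(\Sigma) + \varepsilon \geq \area(P/\Gamma) \geq \frac{k}{4\pi} \, \sys_*(\Sigma)^2.
$$

Suppose that $n=3$, so that $k=3$.
The torus $\T^2=P/\Lambda$ has systole at least~$\sys_*(\Sigma)$, and $\Gamma/\Lambda$ acts on its homology by rotations of order three.
Proposition~\ref{prop:loewner} yields
$$
\area(\Sigma) + \varepsilon \geq \frac{1}{3} \, \area(\T^2) \geq \frac{3}{4\pi} \, \sys_*(\Sigma)^2.
$$

In both cases, we obtain~\eqref{eq:main} by letting $\varepsilon$ go to zero. \qed

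\section{The extremal flat spheres} \label{sec:flat}

For each $k \geq 3$, we define a flat sphere~$X_k$ with conical singularities.
Its holonomy lies in a finite rotation group~$G$, and we equip it with a $G$-invariant norm~$\|\cdot\|$.
In this section, lengths are measured with this norm.

\begin{definition}
The sphere~$X_3$ is the Calabi--Croke sphere, that is, the double of an equilateral triangle of unit side, with vertices $x_1,x_2,x_3$.
The group~$G$ has order six.
The unit disk of~$\|\cdot\|$ is the regular hexagon whose vertices are the unit vectors parallel to the sides.

For $k \geq 4$, take $k$ squares of side~$\frac{1}{2}$, indexed by $j \in \Z/k\Z$, the $j$-th one having consecutive vertices $p,x_j,q,x_{j+1}$.
The sphere~$X_k$ is obtained by gluing the edges with the same endpoints.
The group~$G$ has order four, and $\|\cdot\|$ is the $\ell^1$-norm with respect to the sides.
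The angle is~$\pi$ at each~$x_j$, and $k\pi/2 \geq 2\pi$ at $p$ and~$q$.
\end{definition}

The dual unit disk has area $2\sqrt{3}$ in the first case and~$4$ in the second.
Hence, for every $k \geq 3$,
\begin{equation} \label{eq:areaX}
\area(X_k) = \frac{k}{\pi}.
\end{equation}

A \emph{saddle connection} is a straight segment joining two vertices, with no vertex in its interior.
A \emph{chain} is a closed concatenation of saddle connections.

\begin{lemma} \label{lem:chain}
Every chain of~$X_k$ has length at least~$2$, unless $k \geq 4$ and it consists of one edge traveled back and forth.
Every closed straight line avoiding the vertices has length at least~$2$.
\end{lemma}

\begin{proof}
Let $k=3$, and develop~$X_3$ onto the tiling of the plane by equilateral triangles.
The preimage of each~$x_i$ is a coset of a lattice~$\Lambda$ whose Voronoi cell is the unit hexagon.
So the nonzero vectors of~$\Lambda$ have norm at least~$2$.
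The vectors joining two distinct vertices of the tiling have norm at least~$1$.
A chain either contains at least two saddle connections, or is a single saddle connection from some~$x_i$ to itself.
In both cases, its length is at least~$2$.

Let $k \geq 4$.
A saddle connection develops onto a vector $\frac{1}{2}(a,b)$ with $a,b \in \Z$.
The integer $|a|+|b|$ is odd if and only if exactly one endpoint lies in~$\{p,q\}$.
So the length of a chain is a positive integer.
A chain of length~$1$ is made of two edges or of one diagonal of a square.
The diagonals are not closed, and two vertices are joined by at most one edge.
This proves the first assertion.

Finally, slide a closed straight line parallel to itself until it meets a vertex.
We obtain a chain of the same length, which makes an angle~$\pi$ on one side at each of its vertices.
An edge traveled back and forth makes at $p$ or~$q$ an angle which is a multiple of~$k\pi/2$, hence different from~$\pi$.
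\end{proof}

\section{Smoothing without short closed geodesics} \label{sec:smooth}

We prove the first part of Theorem~\ref{theo:sharp} by smoothing~$X_k$ and opening cusps at the points~$x_j$.
An arbitrary smoothing could create short closed geodesics.
To prevent this, we use the construction of metrics with straight geodesics due to H.~Busemann, \cf~\cite{pog}.

Set $u_\theta=(\cos\theta,\sin\theta)$.
Given a smooth positive function $\mu(z,\theta)$ which is $\pi$-periodic in~$\theta$, define on an open set of the plane
\begin{equation} \label{eq:crofton}
F(z,v) = \int_0^{2\pi} |\langle v,u_\theta \rangle| \, \mu(z,\theta) \, d\theta.
\end{equation}
The choice $\mu=\frac{1}{4}$ gives the Euclidean metric.

\begin{lemma} \label{lem:curv}
The function~$F$ is a Finsler metric.
The Euclidean curvature~$\kappa$ of a geodesic of~$F$ at a point~$z$ satisfies
$$
4 \, |\kappa| \, \min_\theta \mu(z,\theta) \leq \int_0^{2\pi} |\partial_{u_\theta^\perp} \mu(z,\theta)| \, d\theta,
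$$
where $\partial_{u_\theta^\perp}$ is the derivative in~$z$ along a unit vector orthogonal to~$u_\theta$.
\end{lemma}

\begin{proof}
The function $f(z,\alpha)=F(z,u_\alpha)$ is the convolution of~$\mu$ with~$|\cos|$.
It is smooth, and $f+\partial_\alpha^2 f = 4\mu(z,\alpha+\frac{\pi}{2})$ is positive.
So $F$ is a Finsler metric.
Consider a geodesic with Euclidean unit tangent $v=u_\alpha$ and unit normal~$\nu$.
The normal component of the Euler--Lagrange equation reads
$$
(f+\partial_\alpha^2 f) \, \kappa + \int_0^{2\pi} {\rm sign}\langle v,u_\theta \rangle \, \big( \langle \nu,u_\theta \rangle \, \partial_v \mu - \langle v,u_\theta \rangle \, \partial_\nu \mu \big) \, d\theta = 0.
$$
The vector $\langle \nu,u_\theta \rangle v - \langle v,u_\theta \rangle \nu$ is a unit vector orthogonal to~$u_\theta$, and the estimate follows.
\end{proof}

Fix $\varepsilon>0$.
The norm of~$X_k$ is a positive combination of two or three functions~$|\langle v,u_\theta\rangle|$.
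Average it over rotations against a smooth positive density concentrated near the identity, and rescale slightly.
This gives a norm~$N$ of the form~\eqref{eq:crofton}, with a smooth positive $G$-invariant density~$m(\theta)$, such that
$$
\|\cdot\| \leq N \leq (1+\varepsilon) \|\cdot\|.
$$

Let $R=\frac{1}{10}$, and let $r$ be the Euclidean distance to the set of vertices.
Choose a smooth function $\varphi(r)$ with values in~$[0,1]$, equal to~$1$ for $r \leq R$ and to~$0$ for $r \geq 2R$.
Choose also a smooth even function~$\chi$ with values in~$[0,1]$, equal to~$1$ on~$[-1,1]$ and to~$0$ outside~$[-2,2]$.
For $0<\rho<R/10$, we modify~$N$ near each vertex in two steps.

\smallskip

\emph{Step 1.}
In the flat charts which put the vertex at the origin, use~\eqref{eq:crofton} with
$$
\mu(z,\theta) = m(\theta) + \varphi(r) \, \chi\Big(\frac{\langle z,u_\theta \rangle}{\rho}\Big) \Big(\frac{1}{4}-m(\theta)\Big).
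$$
These charts differ by elements of~$G$, so the metric is well defined.
It equals~$N$ for $r \geq 2R$ and is Euclidean for $r \leq \rho$.
The density~$\mu$ is bounded above and below by positive constants independent of~$\rho$.

The set of angles~$\theta$ with $|\langle z,u_\theta\rangle| \leq 2\rho$ has measure~$O(\rho/r)$.
Hence, as $\rho \to 0$, the metric converges to~$N$ uniformly on compact sets avoiding the vertices.
Moreover, the derivative $\partial_{u_\theta^\perp}$ of $\langle z,u_\theta \rangle$ vanishes, so only~$\varphi$ contributes to the integral in Lemma~\ref{lem:curv}.
Thus, the geodesics are straight outside $\{R \leq r \leq 2R\}$, and have curvature~$O(\rho)$ in this region.

\smallskip

\emph{Step 2.}
For $r \leq \rho$, the metric is now the cone $dr^2+\omega^2r^2 \, d\theta^2$ of angle~$2\pi\omega$.
Replace $\omega r$ by a smooth convex function~$b(r)$ with $b'>0$, equal to~$\omega r$ for $r \geq \rho/2$, as follows.
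At~$x_j$, the function~$b$ is positive and defined down to~$-\infty$, with $\int_{-\infty}^\rho b = O(\rho^2)$.
This produces a cusp.
At $p$ and~$q$, where $\omega \geq 1$, it is defined for $r \geq r_0=-(\omega-1)\rho/4$ and equals $r-r_0$ near~$r_0$.
This produces a smooth disk.
In both cases, the curvature $-b''/b$ is nonpositive and the circles $\{r={\rm const}\}$ are strictly convex.

\smallskip

We obtain a complete Finsler metric~$F_\rho$ on the $k$-punctured sphere.
By~\eqref{eq:areaX},
\begin{equation} \label{eq:arealim}
\limsup_{\rho \to 0} \, \area(F_\rho) \leq (1+\varepsilon)^2 \, \frac{k}{\pi}.
\end{equation}
Let $g_\rho$ be the Riemannian metric obtained by applying Step~2 to the Euclidean metric of~$X_k$.
The metrics $F_\rho$ and~$g_\rho$ are uniformly bilipschitz, and they have the same unparametrized geodesics in~$\{r<R\}$.

\begin{lemma} \label{lem:limit}
We have $\liminf_{\rho \to 0} \, \scg(F_\rho) \geq 2$.
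\end{lemma}

\begin{proof}
Suppose that, along a sequence $\rho \to 0$, there are closed geodesics~$\gamma_\rho$ of~$F_\rho$ whose lengths converge to a limit less than~$2$.
Parametrize them on the circle with constant $g_\rho$-speed.
By convexity, $b(r) \geq \omega r$ for $r>0$.
So the map to~$X_k$ which collapses each region $\{r \leq 0\}$ to the corresponding vertex is $1$-Lipschitz from~$g_\rho$ to the Euclidean metric.
After extraction, the speeds converge and the images of the loops~$\gamma_\rho$ converge uniformly to a loop~$\gamma$ of~$X_k$.

The loop~$\gamma$ is not constant.
Indeed, $\gamma_\rho$ does not lie in~$\{r<R\}$, since $r$ has no local maximum along a geodesic of this region.
It cannot shrink to a regular point either, since its curvature tends to zero.
The curvature bound also shows that $\gamma$ is straight away from the vertices.
Hence, $\gamma$ is a closed straight line avoiding the vertices, or a chain, possibly with pauses at the vertices.
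Since $F_\rho$ converges to $N \geq \|\cdot\|$ away from the vertices, $\gamma$ has length less than~$2$.
By Lemma~\ref{lem:chain}, we have $k \geq 4$ and $\gamma$ is an edge traveled back and forth.
We may assume that this edge is~$[p,x_j]$.

Consider the arc of~$\gamma$ which starts at Euclidean distance~$R/2$ from~$p$, goes to~$p$, and returns to its starting point.
For $\rho$ small, the corresponding arc of~$\gamma_\rho$ is a $g_\rho$-geodesic of the disk $\{r \leq R\}$ around~$p$.
This disk is nonpositively curved with convex boundary, so the arc minimizes length in it.
But its length is at least $R-o(1)$, while the distance between its endpoints tends to zero.
This is a contradiction.
\end{proof}

Since $\varepsilon$ is arbitrary, Lemma~\ref{lem:limit} and~\eqref{eq:arealim} prove the first part of Theorem~\ref{theo:sharp}.

\section{Optimality for Riemannian metrics} \label{sec:riem}

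Let $n \geq 7$, and consider the tiling of the hyperbolic plane by regular $n$-gons meeting three at each vertex.
Its symmetry group is residually finite.
So the tiling has a closed orientable quotient surface~$S$ in which every edge loop with fewer than~$2n$ edges is contractible.
Two faces of~$S$ share at most one edge.
Let $k$ be the number of faces.

\begin{lemma} \label{lem:cycle}
A simple edge cycle of~$S$ with fewer than $2n-2$ edges is the boundary of a face.
\end{lemma}

\begin{proof}
The cycle lifts to the tiling, where it bounds a disk made of $m$ faces.
Let $v_2$ and~$v_3$ be the numbers of its vertices of degree two and three in this disk.
Euler's formula gives $v_2-v_3=6+(n-6)m$.
If $m \geq 2$, then at least two faces meet the cycle, so $v_3 \geq 2$.
The cycle then has $v_2+v_3 \geq 6+2(n-6)+4=2n-2$ edges.
\end{proof}

Take a round hemisphere with equator of length~$2$, and divide it by the half-turn about its pole.
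The quotient has area~$1/\pi$ and boundary of length~$1$.
Replace each face of~$S$ with a copy of this quotient, giving each edge length~$1/n$, and remove the $k$ poles.
We obtain a singular Riemannian surface~$\Sigma$ of area~$k/\pi$.

\begin{lemma}
We have $\sys_*(\Sigma) \geq 2-2/n$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a loop of length less than~$2-2/n$, in general position with respect to the edges.
We show that it is not admissible.
This is clear if it lies in one face.
Otherwise, the edges cut~$\gamma$ into arcs, each of which lifts to the punctured hemisphere.
If the longitude varies by at most~$\pi$ between the endpoints of such an arc, the homotopic arc of the equator is not longer, and we substitute it.
If the longitude varies by more than~$\pi$, the arc has length at least~$1$.
There is at most one arc of this second kind.

Suppose that there is none.
Then $\gamma$ is homotopic to a point or to a cyclically reduced edge loop with fewer than $2n-2$ edges.
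If this loop were not simple, it would split into two closed paths, each containing a cycle, and it would have at least $2n$ edges by Lemma~\ref{lem:cycle}.
So it is simple and bounds a face.

Suppose that there is one, lying in a face~$f$.
The rest of the loop is homotopic, with fixed endpoints, to a reduced path~$\beta$ in the $1$-skeleton of length less than~$1-2/n$, with endpoints on~$\partial f$.
If $\beta$ left~$\partial f$, it would contain an arc with fewer than $n-2$ edges meeting~$\partial f$ only at its endpoints.
By Lemma~\ref{lem:cycle}, this arc is simple and, together with at most $n/2$ edges of~$\partial f$, it bounds another face.
That face shares at most one edge with~$f$, so the arc has at least $n-1$ edges, which is absurd.
Thus, $\beta$ lies in~$\partial f$ and $\gamma$ is homotopic into~$f$.
\end{proof}

The metric of~$\Sigma$ has constant curvature away from conical points, of angle~$3\pi$ at the vertices and~$\pi$ at the punctures.
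By increasing its conformal factor near these points, we make it smooth and complete at an arbitrarily small cost in area.
This does not decrease~$\sys_*$.
The quotient $k \, \sys_*^2/\area$ thus comes arbitrarily close to $4\pi(1-1/n)^2$ or exceeds it.
Taking $n$ large proves the second part of Theorem~\ref{theo:sharp}.

\section{Hyperelliptic surfaces} \label{sec:hyp}

\begin{proof}[Proof of Theorem~\ref{theo:hyp}]
Let $\iota$ be a hyperelliptic involution preserving the Finsler metric of~$M$.
An auxiliary $\iota$-invariant hyperbolic metric identifies the universal cover of~$M$ with the hyperbolic plane~$P$.
Let $\Gamma$ be the group of all the lifts of~$\iota$ and of the identity.
Its nontrivial elements of finite order are half-turns, which form $2g+2$ conjugacy classes.
The product of two distinct half-turns is a nontrivial deck transformation of $P \to M$, so it moves every point by at least~$\sys(M)$.
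Proposition~\ref{prop:key} gives
$$
\area(M) = 2 \, \area(P/\Gamma) \geq \frac{g+1}{\pi} \, \sys(M)^2.
$$

If $g_0$ is a Riemannian metric for which $\iota$ is conformal, then $\frac{1}{2}(g_0+\iota^*g_0)$ is $\iota$-invariant and has the same area.
Its systole is not smaller, by concavity of the square root.
So the inequality holds for~$g_0$.

For the optimality, let $k=2g+2$, and let $M$ be the double cover of~$X_k$ ramified over the points~$x_j$.
Its area is $4(g+1)/\pi$.
Its $1$-skeleton is the complete bipartite graph~$K_{4,k}$, so every noncontractible edge loop has at least four edges.

Give each square coordinates in $[0,\frac{1}{2}]^2$, with the lift of~$p$ at the origin.
For $0<c<\frac{1}{2}$, let $W_c \subset M$ be the set of points with a coordinate equal to~$c$.
Each component of~$M \setminus W_c$ is a disk around a vertex.
So a generic loop crossing~$W_c$ exactly $m$ times is homotopic to an edge loop with $m$ edges, and $m \geq 4$ if the loop is noncontractible.
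The $\ell^1$-length of the loop is the integral over~$c$ of its number of crossings with~$W_c$.
Hence, $\sys(M) \geq 2$.

Finally, replace the norm by a slightly larger smooth one, as in Section~\ref{sec:smooth}.
Then enlarge the metric to a Riemannian one near the four conical points, equivariantly, as in the proof of Lemma~\ref{lem:disk}.
This yields smooth $\iota$-invariant Finsler metrics with systole at least~$2$ and area arbitrarily close to $4(g+1)/\pi$.
\end{proof}

\end{document}
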